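\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\tb}{t_{\mathbf b}}
\newcommand{\xb}{x_{\mathbf b}}
\newcommand{\m}{\mathbf m}
\newcommand{\one}{\mathbf 1}
\newcommand{\jv}{\langle v\rangle}
\newcommand{\K}{\mathcal K}
\newcommand{\D}{\mathcal D}
\newcommand{\Tr}{\mathcal T}
\newcommand{\br}[1]{[\![#1]\!]}

\begin{document}
\title{BGK model in a bounded domain with arbitrarily large data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract:} We consider the BGK equation with collision frequency $\rho^\eta T^\omega$ in a bounded three-dimensional domain with diffuse reflection. For $0<\eta\le\frac13$ and $\eta+\frac16\le\omega<\eta+\frac12$, every initial datum with polynomial velocity decay and a positive lower bound at small velocities generates a unique global solution. It converges exponentially to the global Maxwellian in a weighted $L^\infty$ norm. No smallness and no a priori bound are assumed. The same holds for constant collision frequency in a cylinder, for data independent of the axial variable. For all other exponents we allow any amplitude, provided the relative entropy is small. The main step is a uniform-in-time estimate in a Morrey norm in the velocity variable.

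\section{Introduction}

The Bhatnagar--Gross--Krook (BGK) model \cite{BGK} replaces Boltzmann's collision integral by relaxation to a local Maxwellian. It keeps the conservation laws and the H-theorem. One therefore expects a gas in a vessel with constant wall temperature to approach equilibrium exponentially fast, however far from it the gas starts. This paper proves that for a range of collision frequencies.

Let $\Omega\subset\R^d$ be a bounded connected open set with $C^2$ boundary. The equation is
\begin{equation}\label{bgk}
\p_tF+v\cdot\nabla_xF=\nu\,(M-F),\qquad F|_{t=0}=F_0,\qquad \nu=\rho^\eta T^\omega,
\end{equation}
where $F(t,x,v)\ge0$, $v\in\R^3$, and
\[
M=M(F)=\frac{\rho}{(2\pi T)^{3/2}}e^{-\frac{|v-U|^2}{2T}},\qquad
(\rho,\ \rho U,\ 3\rho T)=\int_{\R^3}(1,\ v,\ |v-U|^2)F\dd v .
\]
Our main case is $d=3$. We also allow $d=2$, which describes a gas in $\Omega\times\R$ that does not depend on $x_3$. Then $\p_{x_3}=0$, and $x-sv$ means $x-s(v_1,v_2)$.

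For constant $\nu$ and without boundary, Perthame \cite{P} constructed global weak solutions. Perthame and Pulvirenti \cite{PP} obtained uniqueness and weighted $L^\infty$ bounds that grow with time. For variable $\nu$, global well-posedness is known near equilibrium \cite{Yun} and near vacuum \cite{PY}. On the torus, Bae, Ko, Lee and Yun \cite{BKLY} allowed large amplitude and small relative entropy when $\eta\ge\omega\ge0$. Convergence rates for general data have so far been conditional, as in the work of Desvillettes and Villani \cite{DV} on the Boltzmann equation. Recently Lee \cite{Lee} proved exponential convergence on the torus for $\nu=1$, assuming that $\rho$ is bounded for all time.

Less is known in the presence of a wall. Chen, Klingenberg and Pirner \cite{CKP} used Guo's $L^2$--$L^\infty$ method \cite{G} to prove global well-posedness and exponential decay with diffuse reflection. They treat all $\eta,\omega$, for perturbations that are small in an $L^\infty$ norm with Gaussian weight. Choi and Song \cite{CS} constructed global renormalized solutions with large data for $\nu=\rho$ in a slab, without uniqueness. For the Boltzmann equation, Duan and Wang \cite{DW} treated large amplitude under smallness in $L^2$.

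Let $n(x)$ be the outward normal, $\gamma_\pm=\{(x,v)\in\p\Omega\times\R^3:\pm n\cdot v>0\}$, $\mu=(2\pi)^{-3/2}e^{-|v|^2/2}$ and $c_\mu=\sqrt{2\pi}$. Diffuse reflection is the condition
\begin{equation}\label{bc}
F|_{\gamma_-}=\mu(v)J(t,x),\qquad J=c_\mu\int_{n\cdot v>0}F\,(n\cdot v)\dd v .
\end{equation}
Put $\jv=(1+|v|^2)^{1/2}$ and $\|F\|_q=\|\jv^qF\|_{L^\infty_{x,v}}$, where always $q>5$. For $A\ge1$ define
\[
\D_A=\Big\{F:\ A^{-1}\one_{|v|\le1/A}\le F(x,v)\le A\jv^{-q},\quad \iint F\dd v\dd x=|\Omega|\Big\}.
\]
The last condition only normalizes the mass. The relative entropy is
\[
H(F)=\int_\Omega h(F|\mu)\dd x,\qquad h(F|G)=\int_{\R^3}\Big(F\log\frac FG-F+G\Big)\dd v .
\]
A \emph{solution} on $[0,\tau)$ is a nonnegative mild solution of \eqref{bgk}--\eqref{bc} for which $\|F\|_q$, $J$ and $1/\rho$ are bounded on compact time intervals.

\begin{theorem}\label{thm1}
Let $d=3$ and
\begin{equation}\label{range}
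0<\eta\le\frac13,\qquad \eta+\frac16\le\omega<\eta+\frac12,\qquad q>4+\frac{2\omega}\eta .
\end{equation}
For every $A\ge1$ and every $F_0\in\D_A$ there is a unique global solution, and
\begin{equation}\label{decay}
\|F(t)-\mu\|_q\le C_Ae^{-\lambda t}\qquad(t\ge0).
\end{equation}
The rate $\lambda>0$ depends only on $\Omega,\eta,\omega,q$. Moreover, for every $\theta<\frac12$ there is $t_{A,\theta}$ such that
\begin{equation}\label{gauss}
\|e^{\theta|v|^2}(F(t)-\mu)\|_{L^\infty_{x,v}}\le C_{A,\theta}\,e^{-\lambda t}\qquad(t\ge t_{A,\theta}).
\end{equation}
\end{theorem}

\begin{theorem}\label{thm2}
Let $d=3$, $\eta,\omega\in\R$ and $q>5$. For every $A\ge1$ there is $\e_A>0$ such that the conclusions of Theorem \ref{thm1} hold for all $F_0\in\D_A$ with $H(F_0)\le\e_A$.
\end{theorem}

\begin{theorem}\label{thm3}
Let $\nu\equiv1$, $q>5$ and $F_0\in\D_A$ with any $A\ge1$. There is a unique global solution. If $d=2$, it satisfies \eqref{decay}. If $d=3$, it satisfies \eqref{decay} provided $\sup_t\|\rho(t)\|_{L^p(\Omega)}<\infty$ for some $p>\frac32$; the constant then depends also on $p$ and on this supremum.
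\end{theorem}

\begin{remark}
In \cite{CKP} the data satisfy $|F_0-\mu|\le\delta\sqrt\mu/w$, with $\delta$ small, $w\ge1$ and $w^{-2}\in L^1_v$. They lie in a fixed $\D_A$ and have $H(F_0)\le C\delta^2$, so Theorem \ref{thm2} covers them. The estimate \eqref{gauss} recovers all the weights of \cite{CKP} at large times. The results of that paper are not used here. To our knowledge, Theorem \ref{thm1} and the case $d=2$ of Theorem \ref{thm3} are the first results on exponential convergence for the inhomogeneous equation \eqref{bgk} that need neither smallness nor an assumed bound on the solution.
\end{remark}

\begin{remark}
A heuristic scaling argument explains \eqref{range}. A lump of gas whose diameter is its own mean free path $\sqrt T/\nu$ has mass $\rho^{1-3\eta}T^{3/2-3\omega}$. Let $\rho\to\infty$. At $T=1$ this mass tends to zero exactly when $\eta>\frac13$. At fixed pressure, $T=1/\rho$, it does so exactly when $\omega<\eta+\frac16$. Beyond these two lines, mass and energy do not detect such lumps. Theorem \ref{thm1} includes both critical lines. For $\omega>\eta+\frac12$ the mean free path tends to zero in a hot vacuum with $\rho T=1$.

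For $d=3$ we neither prove nor disprove unconditional exponential convergence outside \eqref{range}. In particular it remains open for $\nu=1$ and for $\nu=\rho T^\omega$.
\end{remark}

The proof has three parts.
\begin{enumerate}
\item \textbf{Upper bound.} The inequality $\|M\|_q\le C\|F\|_q$ of \cite{PP} loses a constant at each collision. We measure $F$ instead by its integrals over velocity balls. In this norm, collisions in extreme states contribute only a small factor.
\item \textbf{Lower bound.} We bound the density and the pressure from below using only an $L^p$ bound on $\nu$. For $\omega<\frac12$ that bound comes from a moment estimate, which balances the exchange of particles between colder and hotter regions.
\item \textbf{Decay.} We apply a linear coercivity estimate to $\log(F/\mu)$ on a velocity ball. This use of the logarithm appears in \cite{Lee}, where the estimate is proved on the torus by Fourier series. We prove a version for bounded domains from Ne\v cas' inequality, in the spirit of the space-time Poincar\'e inequalities of \cite{AAMN}.
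\end{enumerate}

\textbf{Outline.} Section \ref{sec2} collects estimates along characteristics and the local theory. Section \ref{sec3} proves decay when $(\rho,U,T)$ stays in a compact set. Section \ref{sec4} shows that it does, and proves the theorems. The coercivity estimate is proved in the appendix.

\section{Preliminaries}\label{sec2}

We write
\[
\Tr=\p_t+v\cdot\nabla_x,\qquad \m=(\rho,U,T),\qquad \m_*=(1,0,1),\qquad W=(1+|U|^2+3T)^{1/2},
\]
so that $\rho W^2=\int\jv^2F\dd v$. The letter $\K$ denotes a compact subset of $(0,\infty)\times\R^3\times(0,\infty)$. Constants may depend on $\Omega,\eta,\omega,q,A$, but never on time or on the interval of existence. Pointwise bounds hold almost everywhere, and functions of $(t,x)$ are extended by zero. For traces and Green's formula we refer to \cite{Mis}.

\subsection{Characteristics}
Let $\tb(x,v)$ be the first backward exit time, $\xb=x-\tb v$, $\bar t=\min(t,\tb)$, and $I(s)=\int_0^s\nu(t-s',x-s'v)\dd s'$. The mild formulation is $F=F^{\rm in}+F^{\rm w}+F^{\rm c}$, where
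\begin{equation}\label{duh}
\begin{gathered}
F^{\rm in}=\one_{t\le\tb}e^{-I(t)}F_0(x-tv,v),\qquad F^{\rm w}=\one_{t>\tb}e^{-I(\tb)}\mu(v)J(t-\tb,\xb),\\
F^{\rm c}=\int_0^{\bar t}e^{-I(s)}(\nu M)(t-s,x-sv,v)\dd s .
\end{gathered}
\end{equation}
It also gives the outgoing trace. Thus $F$ is an average of values of $F_0$, $\mu J$ and $M$, because
\begin{equation}\label{avg}
e^{-I(\bar t)}+\int_0^{\bar t}e^{-I(s)}\nu(t-s,x-sv)\dd s=1 .
\end{equation}

Fix $r_0>0$ so small that $Z=\{z\in\Omega:\operatorname{dist}(z,\p\Omega)\ge r_0\}$ is connected, the balls $B_z=B(z,r_0)$, $z\in Z$, cover $\Omega$, and their closures cover $\overline\Omega$. Taking velocities proportional to $x-y$ with $y\in B_z$ and $x\in\overline{B_z}$, we get
\begin{equation}\label{V}
V_L(x):=\{|v|\le1/A:\ \tb(x,v)>L\},\qquad |V_L(x)|\ge c_L>0\quad(x\in\overline\Omega).
\end{equation}

\begin{lemma}\label{ray}
For $\varphi\ge0$ on $\R\times\R^d$, every $(t,x)$ and every velocity ball $B(v_0,r)$,
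\[
\int_{B(v_0,r)}\int_0^\infty\varphi(t\pm s,x\pm sv)\dd s\dd v\le Cr^2\int_0^\infty\sup_{t'}|\{\varphi(t',\cdot)>\ell\}|^{1/d}\dd\ell .
\]
If $\varphi$ vanishes for $x\notin\Omega$ and $p>d$, the right side is at most $C_pr^2\sup_{t'}\|\varphi(t')\|_{L^p}$.
\end{lemma}

\begin{proof}
By the layer cake formula we may take $\varphi=\one_E$. Suppose the time slices of $E$ have measure at most $\sigma$. For fixed $s$, the change of variable $y=x\pm sv$ bounds the $v$ integral by $C\min(r^3,r^{3-d}s^{-d}\sigma)$. Splitting the $s$ integral at $\sigma^{1/d}/r$ gives $Cr^2\sigma^{1/d}$. The last assertion follows from Chebyshev's inequality.
\end{proof}

\begin{lemma}\label{wall}
For $x\in\p\Omega$ and $\varphi\ge0$ on $(0,\infty)\times\p\Omega$,
\[
\int_{n\cdot v>0}\varphi(\tb,\xb)\,\mu\,(n\cdot v)\dd v\le C\int_0^\infty(1+s)^{-4}\|\varphi(s)\|_{L^2(\p\Omega)}\dd s .
\]
\end{lemma}

\begin{proof}
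If $d=2$, first integrate in $v_3$. Substitute $v=(x-y)/s$ with $y\in\p\Omega$. The Jacobian is $|n(y)\cdot(x-y)|s^{-d-1}$. Since $\p\Omega$ is $C^2$, both $|n(x)\cdot(x-y)|$ and $|n(y)\cdot(x-y)|$ are at most $C|x-y|^2$. So the left side is at most $C\iint\varphi\,k\dd S_y\dd s$, with
\[
k=|x-y|^4s^{-d-2}e^{-|x-y|^2/2s^2}.
\]
For $s\le1$ we have $\int k^2\dd S_y\le Cs^{3-d}\le C$. For $s\ge1$ we have $k\le Cs^{-4}$. Apply the Cauchy--Schwarz inequality in $y$.
\end{proof}

Let $\tilde n\in C^1(\overline\Omega)$ extend $n$. Suppose $G\ge0$ and $G=\mu j$ on $\gamma_-$. In Green's formula with the multiplier $v\cdot\tilde n$, the boundary integrand is $\int(n\cdot v)^2G\dd v\ge j/2$. Hence, for $0\le t_2-t_1\le1$,
\begin{equation}\label{flux}
\int_{t_1}^{t_2}\|j\|_{L^1(\p\Omega)}\dd t\le C\sup_{[t_1,t_2]}\iint\jv^2G\dd v\dd x+2\int_{t_1}^{t_2}\Big|\iint(v\cdot\tilde n)\,\Tr G\dd v\dd x\Big|\dd t .
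\end{equation}

\subsection{Entropy and macroscopic quantities}
Since $\log(M/\mu)$ is a collision invariant,
\begin{equation}\label{split}
\begin{gathered}
h(F|\mu)=h(F|M)+h(M|\mu),\\
h(M|\mu)=\rho\log\rho-\rho+1+\tfrac12\rho|U|^2+\tfrac32\rho(T-1-\log T).
\end{gathered}
\end{equation}

\begin{lemma}\label{basic}
Let $F$ be a solution with $F_0\in\D_A$. Its mass is conserved, and for $t_1\le t_2$,
\begin{gather}
H(F(t_2))+\int_{t_1}^{t_2}\!\!\int_\Omega\nu\,h(F|M)\dd x\dd t\le H(F(t_1)),\label{H}\\
\int_\Omega\big(\rho W^2+\rho\log^+(\rho T^{-3/2})\big)\dd x\le C,\label{en}\\
\int_{t_1}^{t_2}\|J\|_{L^1(\p\Omega)}\dd t\le C(1+t_2-t_1).\label{J1}
\end{gather}
Moreover, with suprema over $[0,t_2]\times\p\Omega$,
\begin{equation}\label{Jinf}
\sup J\le C+2c_\mu\sup\int|v|F^{\rm c}\dd v .
\end{equation}
\end{lemma}

\begin{proof}
Green's formula gives conservation of mass. Let $\Phi(z)=z\log z-z+1$ and $\Phi_\e=\Phi(\cdot+\e)$. By convexity,
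\[
\Tr[\mu\Phi_\e(F/\mu)]\le\nu\mu[\Phi_\e(M/\mu)-\Phi_\e(F/\mu)].
\]
Integrate over $|v|\le R$, let $\e\to0$, and then let $R\to\infty$. The volume terms are dominated by a multiple of $\jv^{2-q}$, and the outgoing flux converges monotonically. By Jensen's inequality for the probability measure $c_\mu\mu(n\cdot v)_+\dd v$, the outgoing flux is at least the incoming one. With \eqref{split} this proves \eqref{H}.

Since $H(F_0)\le C$, \eqref{split} and conservation of mass bound the integrals of $\rho W^2$ and $\rho\log^+\rho$. They also bound that of $\rho\log^+(1/T)$, which gives \eqref{en}. Collisions conserve momentum, so \eqref{flux} with $G=F$ gives \eqref{J1}.

Finally, insert \eqref{duh} into the definition of $J$. By Lemma \ref{wall} and \eqref{J1}, the contribution of $F^{\rm w}$ is at most $C(\sup J)^{1/2}\le\frac12\sup J+C$. This proves \eqref{Jinf}.
\end{proof}

Put $q'=q-\frac12$. For $G=G(v)\ge0$ define the Morrey norm
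\[
\|G\|_*=\sup_{v_0\in\R^3,\ r>0}r^{-5/2}\int_{B(v_0,r)}\jv^{q'}G\dd v .
\]
Since $\int_{B(v_0,r)}\jv^{-1/2}\dd v\le Cr^{5/2}$, we have $\|G\|_*\le C\sup_v\jv^qG$. Summing over dyadic shells gives
\begin{equation}\label{tail}
\int_{\jv\ge R}\jv^2G\dd v\le CR^{5-q}\|G\|_*\qquad(R\ge\tfrac12).
\end{equation}
Also $\jv\le W(1+|v-U|/\sqrt T)$, so for every $k\ge0$,
\begin{equation}\label{Mb}
\jv^kM\le C_k\,\rho W^kT^{-3/2}e^{-|v-U|^2/4T}.
\end{equation}
The next lemma is a Morrey version of the macroscopic estimates in \cite{PP}.

\begin{lemma}\label{Y}
We have $Y:=\rho W^{q'}T^{-5/4}\le C\|F\|_*$.
\end{lemma}

\begin{proof}
By Chebyshev's inequality, $B(U,\sqrt{6T})$ carries at least half of the mass $\rho$. If $T\le W^2/100$, then $\jv\ge W/2$ on this ball, and the claim follows. If $T\ge W^2/100$, then \eqref{tail} with $R=W/2$ gives $\rho W^2\le\frac14\rho W^2+CW^{5-q}\|F\|_*$. Hence $Y\le C\rho W^{q-3}\le C\|F\|_*$.
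\end{proof}

\subsection{Local solutions}
Consider the linear equation $(\Tr+\nu)G=g$ with \eqref{bc}, where $\nu(t,x)\ge0$ is given and bounded. By Lemma \ref{wall}, the map sending $J$ to the flux of the wall term has norm at most $\frac12$ on $L^\infty((0,\tau_0)\times\p\Omega)$, for some $\tau_0=\tau_0(\Omega)\le1$. A Neumann series gives a unique solution, which is nonnegative if the data are. It satisfies
\begin{equation}\label{lin}
\|G(t)\|_q\le C_0\Big(\|G(0)\|_q+\int_0^t\|g\|_q\dd s\Big)\qquad(t\le\tau_0),
\end{equation}
with $C_0$ independent of $\nu$.

\begin{lemma}\label{local}
Let $F_0\in\D_A$.
\begin{enumerate}
\item[(i)] There are $\tau_A>0$ and $\K_A$ such that a solution exists on $[0,\tau_A]$ with $\m\in\K_A$. Solutions are unique.
\item[(ii)] If a solution satisfies $\m\in\K$ on $[0,\tau)$, then $1/A'\le J\le A'$ and $F(t)\in\D_{A'}$ there, with $A'=A'(A,\K)\ge A$. If $\tau<\infty$, the solution extends beyond $\tau$.
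\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\mathcal B=\{0\le G\le N\jv^{-q},\ \int G\dd v\ge\rho_0\}$. On this convex set $\rho W^2\le CN$. Also $\rho\le CNT^{3/2}$, because half of the mass lies in $B(U,\sqrt{6T})$. So $\m$ ranges in a compact set. Consequently $G\mapsto\nu(G)$ and $G\mapsto\nu(G)M(G)$ are bounded and Lipschitz from $(\mathcal B,\|\cdot\|_q)$ to $L^\infty$ and to the norm $\|\cdot\|_q$, respectively.

Take $N=2C_0A$ and $\rho_0=c_1/2A$, with $c_1$ from \eqref{V}. Map $G$ to the solution $F$ of $(\Tr+\nu(G))F=\nu(G)M(G)$ with datum $F_0$. For short times, \eqref{lin} and $F\ge F^{\rm in}$ show that $F\in\mathcal B$. The difference of two images solves
\[
(\Tr+\nu_1)(F_1-F_2)=\nu_1M_1-\nu_2M_2-(\nu_1-\nu_2)F_2 .
\]
By \eqref{lin} the map is a contraction for short times. Any two solutions lie in some such $\mathcal B$ on a compact time interval, so the same estimate gives uniqueness.

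(ii) By \eqref{avg}, $F^{\rm c}\le C_\K\jv^{-q}$. Then \eqref{Jinf} bounds $J$, and \eqref{duh} bounds $\|F\|_q$. For $v\in V_1(x)$ we have $F\ge c_\K$. Indeed, if $t\le1$ then $F$ is an average of values of $F_0$ and $M$. If $t>1$, then $F^{\rm c}$ alone is bounded below. By \eqref{V}, $J\ge c_\K$, and then \eqref{avg} gives $F\ge c_\K$ for all $|v|\le1/A$. The extension follows from (i).
\end{proof}

\section{Entropy dissipation estimate}\label{sec3}

\begin{proposition}\label{propdecay}
Let $F$ be a global solution with $F_0\in\D_A$ and $\m\in\K$ for all $t$. Then \eqref{decay} holds, and so does \eqref{gauss} if $d=3$. The constants depend also on $\K$, but $\lambda$ depends only on $\Omega,\eta,\omega,q$.
\end{proposition}

We need the following control of the macroscopic part. Its proof is in the appendix.

\begin{lemma}\label{coer}
Let $Q=(0,1)\times\Omega$ and $B=B(0,r)\subset\R^3$. Let $g,\Tr g\in L^2(Q\times B)$, with $g$ bounded, and suppose that the trace of $g$ on $\gamma_-$ does not depend on $v$. Let $G=\mathsf a+\mathsf b\cdot v+\mathsf c|v|^2$ have coefficients in $L^2(Q)$, and let $\bar{\mathsf a}$ be the mean of $\mathsf a$. Then
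\[
\|(\mathsf a-\bar{\mathsf a},\mathsf b,\mathsf c)\|_{L^2(Q)}\le C_r\big(\|g-G\|_{L^2(Q\times B)}+\|\Tr g\|_{L^2(Q\times B)}\big).
\]
\end{lemma}

\begin{proof}[\textbf{Proof of Proposition \ref{propdecay}}]
Let $\nu_0=\min_\K\nu>0$, $H(t)=H(F(t))$ and $\xi=|\m-\m_*|$. On $\K$, $h(M|\mu)$ is comparable to $\xi^2$. The exponent $\lambda_1>0$ may decrease from line to line.

\textbf{Step 1: entropy.} By Lemma \ref{local}, $F$ and $M$ are bounded above and below on $B=B(0,1/A')$. Put
\[
g=\log(F/\mu),\qquad G=\log(M/\mu),\qquad D=\int_t^{t+1}\!\!\int_\Omega h(F|M)\dd x\dd s .
\]
Then $\Tr g=\nu(M-F)/F$, and $g=\log J$ on $\gamma_-$. On $(t,t+1)\times\Omega\times B$,
\[
\|g-G\|_{L^2}^2+\|\Tr g\|_{L^2}^2\le C\|F-M\|_{L^2}^2\le CD .
\]
The state $\m$ is a smooth function of the coefficients of $G$ on $\{\mathsf c<\frac12\}$. So Lemma \ref{coer} gives $\|\m-(e^{\bar{\mathsf a}},0,1)\|_{L^2}^2\le CD$. Conservation of mass then gives $|e^{\bar{\mathsf a}}-1|^2\le CD$. By \eqref{split} and \eqref{H},
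\[
H(t+1)\le\int_t^{t+1}H\dd s\le CD\le C\big(H(t)-H(t+1)\big).
\]
Hence $H(t)\le Ce^{-\lambda_1t}$.

\textbf{Step 2: uniform decay.} Put $f=F-\mu$ and $j=J-1$. Then $(\Tr+\nu)f=\nu(M-\mu)$, $f=\mu j$ on $\gamma_-$, and $|M-\mu|\le C\xi e^{-c|v|^2}$. Pinsker's inequality and interpolation with the uniform bounds give
\[
\iint\jv^2|f(t)|\dd v\dd x+\|\xi(t)\|_{L^4(\Omega)}\le Ce^{-\lambda_1t}.
\]
Apply \eqref{flux} to $|f|$. Since $j$ is bounded, we get $\|j\|_{L^2((t,t+1)\times\p\Omega)}\le Ce^{-\lambda_1t}$. Along characteristics,
\begin{equation}\label{fd}
\begin{split}
|f(t,x,v)|\le{}&\one_{t\le\tb}e^{-\nu_0t}|f(0,x-tv,v)|+\one_{t>\tb}e^{-\nu_0\tb}\mu\,|j(t-\tb,\xb)|\\
&+Ce^{-c|v|^2}\int_0^{\bar t}e^{-\nu_0s}\xi(t-s,x-sv)\dd s .
\end{split}
\end{equation}
By H\"older's inequality, the integral of the last term against $\jv^2\dd v$ is at most
\[
C\int_0^te^{-\nu_0s}s^{-d/4}\|\xi(t-s)\|_{L^4}\dd s\le Ce^{-\lambda_1t}.
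\]
We now use \eqref{fd} three times. Inserting it into $j=c_\mu\int f(n\cdot v)_+\dd v$ and using Lemma \ref{wall} gives $\|j(t)\|_\infty\le Ce^{-\lambda_1t}$. Integrating it against $\jv^2$ then gives $\|\xi(t)\|_\infty\le Ce^{-\lambda_1t}$. Finally, \eqref{fd} itself gives $\|f(t)\|_q\le Ce^{-\lambda_1t}$.

\textbf{Step 3: rate and Gaussian weight.} After a time depending on $A$ and $\K$, we have $F(t)\in\D_{A_0}$ and $\m\in\K_0:=\{|\m-\m_*|\le\frac12\}$, where $A_0$ depends only on $q$. Repeating Steps 1 and 2 from that time gives a rate $\lambda<\min_{\K_0}\nu$ that is independent of $A$ and $\K$.

Given $\theta<\frac12$, choose a later time $t_1$ after which $|M-\mu|\le C\xi e^{-\theta|v|^2}$, and start \eqref{fd} at $t_1$. If $d=3$ and $t\ge t_1+\operatorname{diam}\Omega$, its first term vanishes for $|v|>1$. This proves \eqref{gauss}.
\end{proof}

\section{$L^\infty$ estimate along characteristics}\label{sec4}

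Throughout this section $F$ is a solution on $[0,\tau)$ with $F_0\in\D_A$.

\subsection{Upper bound}
Let $\kappa=\nu/\sqrt T$ be the inverse mean free path.

\begin{proposition}\label{upper}
Suppose that on $[0,\tau)\times\Omega$,
\begin{equation}\label{kappa}
\kappa\le C_1(\rho W^2)^\beta W^{-\delta},\qquad 0<\beta\le1/d,\quad\delta>0 .
\end{equation}
Then $\rho W^{q'}T^{-5/4}\le C$ there, with $C$ depending also on $C_1,\beta,\delta$.
\end{proposition}

\begin{proof}
Fix $\tau'<\tau$. Let $X$ and $X^{\rm c}$ be the suprema of $\|F(t,x,\cdot)\|_*$ and $\|F^{\rm c}(t,x,\cdot)\|_*$ for $t\le\tau'$, taken over interior and boundary points. Both are finite. By \eqref{duh}, \eqref{Jinf}, \eqref{tail} and Lemma \ref{Y},
\begin{equation}\label{XX}
X\le C+CX^{\rm c},\qquad Y\le CX .
\end{equation}
Fix $(t,x)$, a ball $B(v_0,r)$, and constants $K,L\ge2$. We estimate
\[
r^{-5/2}\int_{B(v_0,r)}\jv^{q'}F^{\rm c}\dd v
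\]
by sorting the collision points $(t-s,x-sv)$ into three sets.

\emph{Moderate states: $S_1=\{W\le K,\ \rho T^{-3/2}\le e^{K^3}\}$.} Here $M\le C_K\jv^{-q}$ by \eqref{Mb}. By \eqref{avg}, the contribution is at most $C_K$.

\emph{Wide Maxwellians: $S_2=\{T\ge Lr^2\}$.} Here $\jv^{q'}M\le CYT^{-1/4}\le CXL^{-1/4}r^{-1/2}$. By \eqref{avg}, the contribution is at most $CXL^{-1/4}$.

\emph{The remaining points.} For integers $i$ and $l\ge0$, let $E_{il}$ be the set of points outside $S_1\cup S_2$ where
\[
2^i\le\rho W^{q'}<2^{i+1},\qquad 2^l\le W<2^{l+1}.
\]
Since $\rho W^{q'}=YT^{5/4}$, this set is empty unless
\begin{equation}\label{imax}
2^i\le CX(Lr^2)^{5/4}.
\end{equation}
On $E_{il}$, \eqref{Mb} gives
\begin{equation}\label{src}
\jv^{q'}\nu M\le C\kappa\,\frac{\rho W^{q'}}T=C\kappa\,(\rho W^{q'})^{1/5}Y^{4/5}\le C\kappa\,2^{i/5}X^{4/5}.
\end{equation}
Let $e_l$ be the supremum in time of $\int\rho W^2\dd x$ over $\{2^l\le W<2^{l+1}\}\setminus S_1$. By \eqref{en}, $e_l\le C$ for all $l$. If $2^{l+1}\le K$, then $\log(\rho T^{-3/2})>K^3$ on this set, so $e_l\le C/K$. Therefore
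\begin{equation}\label{esum}
\sum_{l\ge0}2^{-l\delta}e_l^\beta\le C(K^{-\beta}+K^{-\delta}).
\end{equation}
On $E_{il}$ the quantity $\rho W^2$ is comparable to $\sigma=2^{i-l(q'-2)}$. So the time slices satisfy $|E_{il}(t')|\le C\min(1,e_l/\sigma)$. Since $\beta\le1/d$, \eqref{kappa} gives
\begin{equation}\label{piece}
\Big(\sup_{E_{il}}\kappa\Big)\sup_{t'}|E_{il}(t')|^{1/d}\le C2^{-l\delta}\sigma^\beta\min(1,e_l/\sigma)^{\beta}\le C2^{-l\delta}e_l^\beta .
\end{equation}
Drop the factor $e^{-I}$, and apply Lemma \ref{ray} to each $\one_{E_{il}}$. By \eqref{imax}--\eqref{piece}, the remaining points contribute at most
\[
Cr^{-1/2}X^{4/5}\sum_{2^i\le CX(Lr^2)^{5/4}}2^{i/5}\ \sum_l2^{-l\delta}e_l^\beta\le CXL^{1/4}(K^{-\beta}+K^{-\delta}).
\]

Combining the three bounds with \eqref{XX}, we obtain
\[
X\le C_K+CX\big[L^{-1/4}+L^{1/4}(K^{-\beta}+K^{-\delta})\big].
\]
Choose first $L$ and then $K$ so that the last term is at most $X/2$. Then $Y\le CX\le C$, independently of $\tau'$.
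\end{proof}

\subsection{Lower bound}
For $\omega<\frac12$, condition \eqref{kappa} requires a lower bound on the temperature. The next lemma provides one without any upper bound on $F$.

\begin{lemma}\label{lower}
Suppose $\sup_{t<\tau}\|\nu(t)\|_{L^p(\Omega)}\le C_2$ for some $p>d$. Then, with $c>0$ depending also on $p$ and $C_2$,
\begin{equation}\label{LB}
\rho\ge c,\qquad\rho T\ge cW^2\qquad\text{on }[0,\tau)\times\Omega .
\end{equation}
\end{lemma}

\begin{proof}
\textbf{Step 1: a sufficient condition.} Suppose that at $(t,x)$, for some $c'>0$,
\begin{equation}\label{suff}
F\ge c'e^{-I(\bar t)}\phi(v),\qquad0\le\phi\le\one_{|v|\le1/c'},\qquad\int\phi\dd v\ge c'.
\end{equation}
By Lemma \ref{ray}, $\int_{|v|\le1/c'}I(\bar t)\dd v\le C$. So after removing a set of measure at most $c'/2$ from the support of $\phi$, we have $F\ge c\phi$. This gives $\rho\ge c$ and $3\rho T\ge c\int|v-U|^2\phi\dd v\ge c(1+|U|^2)$. Since also $\rho T\ge cT$, \eqref{LB} holds at $(t,x)$.

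Choose $n_0$ so that any two points of $Z$ are joined by a chain of $n_0$ steps in $Z$, each of length at most $r_0$. Put $t_0=2n_0+2$. For $t\le t_0$, the term $F^{\rm in}$ gives \eqref{suff} with $\phi=\one_{V_{t_0}(x)}$. It remains to treat $t>t_0$.

\textbf{Step 2: a starting ball.} Call $(t,z)$ \emph{occupied} if $\m$ lies in a fixed compact set on a subset of $(t,t+1)\times B_z$ whose measure is bounded below. The compact set and the lower bound will change finitely many times, uniformly in $t$ and $z$.

By \eqref{en}, for large $K$ the set $\{\rho\ge\frac14,\ W\le K,\ \rho T^{-3/2}\le K\}$ carries at least half of the mass at each time. On this set $\m$ lies in a compact set and $\rho\le K^4$. So its measure is at least $|\Omega|/2K^4$. Finitely many balls $B_z$ cover $\Omega$ up to a set of half this measure. Hence, for each $t$ with $t+1<\tau$, some $(t,z)$ is occupied.

\textbf{Step 3: spreading.} Let $(t,z)$ be occupied, with corresponding set $E$. Let $t'\in[t+2,t+3]$ with $t'<\tau$, and let $x\in B_z$. Put
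\[
\phi(v)=\int_1^3\one_E(t'-s,x-sv)\dd s ,
\]
multiplied by $\one_{|v_3|\le1}$ if $d=2$. Then $\phi\le1$, its support is bounded, and $\int\phi\dd v\ge3^{-d}|E|$. The segments involved lie in the convex set $B_z\subset\Omega$, and $\nu M\ge c$ on $E$ for bounded velocities. Thus $F^{\rm c}$ gives \eqref{suff}, and \eqref{LB} holds on $[t+2,t+3]\times B_z$.

Now let $z'\in Z$ with $|z-z'|\le r_0$. By \eqref{en}, $\rho W^2\le C$ on half of $(t+2,t+3)\times(B_z\cap B_{z'})$. Together with \eqref{LB}, this confines $\m$ to a compact set there. So $(t+2,z')$ is occupied. After $n_0$ steps every ball is reached, and one more step gives \eqref{LB} on $[t+t_0,t+t_0+1]\times\Omega$.
\end{proof}

\subsection{Velocity moments}
We now verify the hypothesis of Lemma \ref{lower}. The multiplier in Step 1 below is of the type introduced in \cite{P}.

\begin{lemma}\label{mom}
Let $d=3$, $0<\eta<\frac13$, $\frac32\eta\le\omega<\eta+\frac12$, $k=2\omega/\eta$ and $q>k+4$. Then
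\[
\int_\Omega\nu^{1/\eta}\dd x\le\iint\jv^kF\dd v\dd x\le C\qquad(t<\tau).
\]
\end{lemma}

\begin{proof}
Since $k\ge3$, Jensen's inequality gives $\nu^{1/\eta}\le\rho W^k\le\int\jv^kF\dd v$. It remains to bound the moment. Put $\alpha=2(\omega-\eta)\in(0,1)$ and $\zeta=T/W^2\in(0,\frac13)$. Fix $t_1<\tau$ and write
\[
\br{G}=\int_0^{t_1}e^{t-t_1}\iint G\dd v\dd x\dd t ,
\]
omitting the $v$ integral for macroscopic quantities. Let $\Pi=\br{\nu\rho W^k\zeta}$. All quantities below are finite because $q>k+4$.

\textbf{Step 1: fast particles leave.} Suppose $\psi$ is convex in $v$ and $|D_v^2\psi|\le C\jv^{k-2}$. Jensen's inequality for $F$ and Taylor's formula for $M$ give
\begin{equation}\label{prod}
\int\psi\,(M-F)\dd v\le\int\psi M\dd v-\rho\,\psi(U)\le C\rho W^k\zeta .
\end{equation}
Take $\psi=\jv^k-\e_0(x\cdot v)\jv^{k-1}$. For small $\e_0$ it is convex in $v$ and comparable to $\jv^k$, and $v\cdot\nabla_x\psi=-\e_0|v|^2\jv^{k-1}$. Test the equation with $e^{t-t_1}\psi$. Drop the outgoing flux, bound the incoming flux by \eqref{J1}, and absorb lower powers of $\jv$ using conservation of mass. This gives
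\begin{equation}\label{exit}
\iint\jv^kF(t_1)\dd v\dd x+\br{\jv^{k+1}F}\le C(1+\Pi).
\end{equation}

\textbf{Step 2: exchange between hot and cold regions.} For $\vartheta\in\{2^{-2},2^{-3},\dots\}$ put
\[
N_\vartheta=\br{\nu\rho W^k\one_{\vartheta\le\zeta<2\vartheta}},\qquad\Pi_\vartheta=\br{\nu\rho W^k\zeta\one_{\zeta<\vartheta}} .
\]
Let $G$ solve $(\Tr+\nu+1)G=\nu M\one_{\zeta\ge\vartheta}$ with zero initial and incoming data. Then $0\le G\le F$. The function $G'=F-G$ has the initial and incoming data of $F$, and
\[
\Tr G'+\nu G'\one_{\zeta\ge\vartheta}=\nu(M-F)\one_{\zeta<\vartheta}+\nu G\one_{\zeta<\vartheta}+G .
\]
Testing with $e^{t-t_1}\jv^k$ and using \eqref{prod} and \eqref{J1}, we get
\[
\br{\nu\jv^kG'\one_{\zeta\ge\vartheta}}\le C+\br{\jv^kF}+C\Pi_\vartheta+\br{\nu\jv^kG\one_{\zeta<\vartheta}} .
\]
Since $\rho W^k\le\int\jv^k(G+G')\dd v$, it follows that
\begin{equation}\label{N}
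N_\vartheta\le C+\br{\jv^kF}+C\Pi_\vartheta+R_\vartheta,\qquad R_\vartheta:=\br{\nu\jv^kG\one_{\zeta<2\vartheta}} .
\end{equation}

\textbf{Step 3: estimate of $R_\vartheta$.} Fix $L\ge2$ and $\Lambda\ge1$, and split the integral into three regions.

(a) $\jv\le W/L$. If $\zeta<1/100$, then $|v-U|\ge W/3$ in this region, so $F$ has mass at most $27\rho\zeta$ there. If $\zeta\ge1/100$, its mass is at most $100\rho\zeta$. The contribution is thus at most $CL^{-k}\Pi$.

(b) $\nu\le\Lambda\jv^\alpha$. The contribution is at most $\Lambda\br{\jv^{k+\alpha}F}$.

(c) $W<L\jv$ and $\nu>\Lambda\jv^\alpha$. Since $\nu=(\rho W^2)^\eta\zeta^\omega W^\alpha$ and $\zeta<2\vartheta$, here $\nu\le\jv^\alpha\varphi$, where
\[
\varphi=\varphi_0\one_{\varphi_0>\Lambda},\qquad\varphi_0(t,x)=L^\alpha(2\vartheta)^\omega(\rho W^2)^\eta .
\]
By \eqref{en}, $|\{\varphi(t)>\ell\}|\le C_L\vartheta^{\omega/\eta}\max(\ell,\Lambda)^{-1/\eta}$. We have $\eta<\frac13$ and $\omega/(3\eta)\ge\frac12$. So Lemma \ref{ray} gives
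\[
\int_{B(v_0,r)}\int_0^\infty\varphi(t+s,x+sv)\dd s\dd v\le r^2\vartheta^{1/2}\e_1,\qquad\e_1:=C_L\Lambda^{1-\frac1{3\eta}} .
\]
Insert Duhamel's formula for $G$ and integrate over the emission points. The extra damping $e^{-s}$ cancels the change in the time weight. The contribution of (c) is therefore at most
\[
\Big[\!\!\Big[\nu\one_{\zeta\ge\vartheta}\,\jv^{k+\alpha}M\int_0^\infty\varphi(t+s,x+sv)\dd s\Big]\!\!\Big].
\]
By \eqref{Mb}, $\jv^{k+\alpha}M\le C\rho W^{k+\alpha}T^{-3/2}\sum_{i\ge1}i^{-4}\one_{B(U,i\sqrt T)}$. Also $T^{-1/2}\le\vartheta^{-1/2}W^{-1}$ when $\zeta\ge\vartheta$, and $\alpha<1$. Hence (c) contributes at most $C\e_1\br{\nu\rho W^k\one_{\zeta\ge\vartheta}}$.

Since $\sum_{\vartheta\le\zeta}\vartheta\le2\zeta$, the three bounds give
\begin{equation}\label{R}
\sum_\vartheta\vartheta R_\vartheta\le\Lambda\br{\jv^{k+\alpha}F}+C(L^{-k}+\e_1)\Pi .
\end{equation}

\textbf{Step 4: summation.} We have $\Pi_{2\vartheta}\le\Pi_\vartheta+2\vartheta N_\vartheta$. By \eqref{N},
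\[
\Pi_{2\vartheta}\le(1+C\vartheta)\Pi_\vartheta+2\vartheta\big(C+\br{\jv^kF}+R_\vartheta\big).
\]
Now $\Pi_\vartheta\to0$ as $\vartheta\to0$, $\Pi_{1/2}=\Pi$, and $\prod_\vartheta(1+C\vartheta)<\infty$. Iterating and using \eqref{R}, we obtain
\[
\Pi\le C+C\Lambda\br{\jv^{k+\alpha}F}+C(L^{-k}+\e_1)\Pi .
\]
Choose first $L$ and then $\Lambda$ to absorb the last term. Since $\alpha<1$, we get $\Pi\le C_\e+\e\br{\jv^{k+1}F}$ for every $\e>0$. Together with \eqref{exit}, this proves the lemma.
\end{proof}

\subsection{Proofs of the theorems}
By Lemma \ref{local} and Proposition \ref{propdecay}, global existence and decay follow once $\m$ is confined to a compact set that does not depend on the interval of existence. Since $T\le W^2$, the two bounds
\begin{equation}\label{two}
\rho\ge c,\qquad\rho W^{q-3}\le\rho W^{q'}T^{-5/4}\le C
\end{equation}
give such a set.

\begin{proof}[\textbf{Proof of Theorem \ref{thm1}}]
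Consider the maximal solution. Suppose first that $\omega\ge\frac12$. Then $\kappa\le\rho^\eta W^{2\omega-1}$, so \eqref{kappa} holds with $\beta=\eta$ and $\delta=2\eta+1-2\omega>0$. Proposition \ref{upper} gives the upper bound in \eqref{two}. Therefore $\nu\le(\rho W^{2\omega/\eta})^\eta\le C$, and Lemma \ref{lower} gives the lower bound.

Suppose now that $\omega<\frac12$. Then \eqref{range} implies $\eta<\frac13$ and $\omega\ge\frac32\eta$. Lemma \ref{mom}, followed by Lemma \ref{lower} with $p=1/\eta$, gives \eqref{LB}. In particular $1/T\le C\rho/W^2$, so
\[
\kappa\le C(\rho W^2)^\beta W^{-(2\beta+1-2\omega)},\qquad\beta=\eta+\tfrac12-\omega\in(0,\tfrac13].
\]
Proposition \ref{upper} now completes \eqref{two}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm2}}]
Let $H(F_0)\le\e$. We claim that there is a compact set $\K_1$, depending only on $A$, with the following property. For every $\K$, if $\e$ is small in terms of $A$ and $\K$, and if $\m\in\K$ on $[0,\tau]$, then $\m\in\K_1$ on $[0,\tau]$.

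Let $E=\{(t,x):|\m-\m_*|>\frac12\}$. By \eqref{split} and \eqref{H}, its time slices have measure at most $C\e$. Hence $\|\nu(t)\|_{L^4}\le C+C_\K\e^{1/4}$. By \eqref{avg},
\[
F^{\rm c}\le Ce^{-c|v|^2}+C_\K e^{-c_\K|v|^2}\int_0^\infty\one_E(t-s,x-sv)\dd s .
\]
Lemma \ref{ray} then gives $\int\jv^2F^{\rm c}\dd v\le C+C_\K\e^{1/3}$. Take $\e$ so small that the terms involving $C_\K$ are at most $1$. Then Lemma \ref{lower} gives \eqref{LB}, while \eqref{Jinf} and \eqref{duh} give $\rho W^2\le C$. These constants do not depend on $\K$, which proves the claim.

Let $A'=A'(A,\K_1)$ be as in Lemma \ref{local}, and fix $\e_A$ for the set $\K=\K_1\cup\K_{A'}$. Suppose that $t=0$, or that the solution exists on $[0,t]$ with $\m\in\K_1$. Then $F(t)\in\D_{A'}$. So the solution extends to $[0,t+\tau_{A'}]$ with $\m\in\K$, and by the claim $\m\in\K_1$ there. By induction, the solution is global and $\m\in\K_1$.
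\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm3}}]
Lemma \ref{lower} gives \eqref{LB}, so $\kappa=T^{-1/2}\le C\rho^{1/2}W^{-1}$. If $d=2$, this is \eqref{kappa} with $\beta=\frac12$ and $\delta=2$, and \eqref{two} follows.

Let $d=3$. For $q>5$ and $F\ge0$, Perthame and Pulvirenti \cite{PP} proved that $\|M(F)\|_q\le C_q\|F\|_q$. With \eqref{lin}, this gives $\|F(t)\|_q\le Ce^{Ct}$. Together with \eqref{LB}, it confines $\m$ to a compact set on each bounded time interval. So the solution is global.

Assume finally that $\rho$ is bounded in $L^p$ with $p>\frac32$. The proof of Proposition \ref{upper} used \eqref{kappa} only to obtain \eqref{piece}. On $E_{il}$ the density varies by a bounded factor, so H\"older's inequality gives
\[
\Big(\sup_{E_{il}}\kappa\Big)|E_{il}(t')|^{1/3}\le C2^{-l}\Big(\int_{E_{il}(t')}\rho^{3/2}\dd x\Big)^{1/3}\le C2^{-l}e_l^\beta,\qquad\beta=\frac{p-3/2}{3(p-1)} .
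\]
This replaces \eqref{piece}, and \eqref{two} follows again.
\end{proof}

\appendix
\section{Proof of Lemma \ref{coer}}

Let $\e=\|g-G\|_{L^2}+\|\Tr g\|_{L^2}$.

\textbf{Step 1: third derivatives.} The distribution $\Tr G=\Tr g-\Tr(g-G)$ has norm at most $C\e$ in $L^2(B;H^{-1}(Q))$. It is a cubic polynomial in $v$. Reading off its coefficients, we find that
\begin{equation}\label{sys}
\p_t\mathsf a,\qquad\p_t\mathsf b_i+\p_i\mathsf a,\qquad\p_i\mathsf b_j+\p_j\mathsf b_i+2\delta_{ij}\p_t\mathsf c,\qquad\p_i\mathsf c
\end{equation}
have norm at most $C\e$ in $H^{-1}(Q)$. Write $\equiv$ for equality modulo linear combinations of derivatives of \eqref{sys}, and put $S_{ij}=\p_i\mathsf b_j+\p_j\mathsf b_i$. Then $\p_kS_{ij}\equiv0$, and
\begin{gather*}
2\p_i\p_j\mathsf b_k=\p_iS_{jk}+\p_jS_{ik}-\p_kS_{ij}\equiv0,\qquad\p_t^2\mathsf b_i\equiv-\p_i\p_t\mathsf a\equiv0,\\
\p_i\p_j\p_k\mathsf a\equiv-\p_t\p_i\p_j\mathsf b_k\equiv0,\qquad\p_t^3\mathsf c\equiv-\p_t^2\p_1\mathsf b_1\equiv0 .
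\end{gather*}
So every third derivative in $(t,x)$ of $\mathsf a,\mathsf b,\mathsf c$ is a combination of second derivatives of \eqref{sys}. Its $H^{-3}(Q)$ norm is at most $C\e$.

\textbf{Step 2: approximation by polynomials.} Ne\v cas' inequality \cite{N,AG} states that, on a bounded Lipschitz domain and for every integer $m$,
\[
\|u\|_{H^m}\le C(\|u\|_{H^{m-1}}+\|\nabla u\|_{H^{m-1}}).
\]
Three applications give $\|u\|_{L^2(Q)}\le C(\|u\|_{H^{-1}}+\|\nabla_{t,x}^3u\|_{H^{-3}})$. The embedding $L^2\subset H^{-1}$ is compact and $Q$ is connected. Hence $u$ is within $C\|\nabla_{t,x}^3u\|_{H^{-3}}$, in $L^2$, of a polynomial of degree at most two.

Let $\mathcal P$ be the finite-dimensional space of functions $\mathsf a'+\mathsf b'\cdot v+\mathsf c'|v|^2$ whose coefficients are such polynomials in $(t,x)$. By Step 1 there is $P\in\mathcal P$ with $\|G-P\|_{L^2}+\|g-P\|_{L^2}\le C\e$. Then $\Tr P=\Tr g-\Tr(g-P)$ is $O(\e)$ in $L^2(B;H^{-1})$. By finite dimensionality, $\|\Tr P\|_{L^2}\le C\e$.

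\textbf{Step 3: the boundary condition.} Green's formula for $(g-P)^2$, with the multiplier $t(1-t)\,v\cdot\tilde n$, gives
\[
\int_0^1\!\!\int_{\p\Omega}\int_B t(1-t)(n\cdot v)^2(g-P)^2\dd v\dd S_x\dd t\le C\e^2 .
\]
Define a seminorm on $\mathcal P$ by
\[
|P|^2=\|\Tr P\|_{L^2}^2+\inf_{j=j(t,x)}\int_0^1\!\!\int_{\p\Omega}\int_{B\cap\{n\cdot v<0\}}t(1-t)(n\cdot v)^2(P-j)^2\dd v\dd S_x\dd t .
\]
The incoming trace of $g$ does not depend on $v$, so $|P|\le C\e$.

If an element of $\mathcal P$ has seminorm zero, its coefficients annihilate \eqref{sys}, and $\mathsf b'$ and $\mathsf c'$ vanish on $\p\Omega$. Since $\nabla_x\mathsf c'=0$, we get $\mathsf c'=0$. By the identities of Step 1, $\mathsf b'$ is affine in $x$, so $\mathsf b'=0$. Then $\mathsf a'$ is constant. Thus the kernel of the seminorm consists of the constants. By finite dimensionality, $P$ is within $C\e$ of a constant in $L^2$, and hence so is $G$. The functions $1,v_1,v_2,v_3,|v|^2$ are linearly independent on $B$, so the lemma follows. \qed

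\end{document}
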